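# Deterministic Calculation of Multiloop Feynman Integrals in Quasi-Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that calculates convergent massive Feynman integrals with $n$ lines, including those of three-dimensional $\phi^4$ theory, to accuracy $\varepsilon$ in time $\exp[O(\log^9(n/\varepsilon))]$.

**1.** Kastening and Kleinert [1], following Ref. [2], expanded multiloop Feynman integrals in a parameter $\kappa$ that turns Gaussian propagators ($\kappa=0$) into physical ones ($\kappa=1$). Their aim was the automatic production of long series for critical exponents. They left open how to sum the $\kappa$-expansion with a controlled error, and hence what an accurate value costs at high loop order.

Later methods are powerful in practice, but their cost for a general diagram is exponential in the number $n$ of lines. Sinc quadrature [3] uses a grid whose dimension grows with $n$. Tropical Monte Carlo integration [4] starts from a table of $2^n$ subgraphs. Borinsky [5], who notes this exponential barrier for individual integrals, showed how to draw samples from the sum over all diagrams in polynomial time. Annealing has carried that approach to 325 loops [6], with statistical errors and an observed rather than proven cost. Barvinok's deterministic quasi-polynomial algorithm [7] applies to integrands built from weakly varying functions of a few coordinates each, which Feynman integrands are not.

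In this note we remove the exponential cost for a large class of massive integrals, without using random numbers. We show that a Langevin equation for the Schwinger parameters relaxes in a time polylogarithmic in $n$. Its noise can then be replaced by an explicit list of paths.

Several ingredients are borrowed. The convexity and monotonicity of the determinant are known from gradient fields [8], and its behavior at complex arguments is the half-plane property [9]. Our use of Bochner's identity follows Helffer [10]. Replacing noise piece by piece with variables of limited independence is due to Kane [11], and is related to cubature on Wiener space [12]. Polynomial approximations of Langevin dynamics have also been applied to Ising free energies [13].

**2.** Consider a connected diagram with $n$ lines and $L$ loops, and its Euclidean integral

$$
I=\int\prod_{i=1}^L\frac{d^Dp_i}{(2\pi)^D}\prod_{e=1}^n\frac{e^{-\lambda_e\mathbf q_e^2}}{(m_e^2+\mathbf q_e^2)^{a_e}},\qquad \mathbf q_e=\sum_i c_{ei}\mathbf p_i+\mathbf k_e . \tag{1}
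$$

The vectors $c_e\in\{0,\pm1\}^L$ describe the fundamental cycles of a spanning tree, and $\mathbf k_e$ is the external momentum routed through line $e$. Let $I_0$ be the value at zero external momenta. Up to a power of $\kappa$, the generalized integral of Ref. [1] is (1) with $m_e^2=1/\kappa$ and $\lambda_e=a_e(1-\kappa)$.

Fix integers $D\ge1$, $\Delta\ge3$ and $A\ge1$. The powers are integers $1\le a_e\le A$, the masses satisfy $1\le m_e^2\le A$, and all input data are rational. We treat two cases.

(i) All $\lambda_e$ vanish, the integral converges, at most $\Delta$ lines meet at each vertex, and

$$
(D-2)(\Delta-1)\le D. \tag{2}
$$

(ii) All cutoffs satisfy $1/A\le\lambda_e\le A$. The diagram and the dimension are then unrestricted.

Case (i) covers every polynomial interaction in $D\le2$, $\phi^4$ theory in $D=3$, and $\phi^3$ theory in $D\le4$, all at $\kappa=1$. Case (ii) covers every fixed $0<\kappa<1$.

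**Theorem.** *In both cases there is a deterministic algorithm which, given $0<\varepsilon<1/2$, returns a number $\hat I$ with*

$$
|\hat I-I|\le\varepsilon I_0 . \tag{3}
$$

*Its running time is $\exp[O(\log^9(n/\varepsilon))]$ times a polynomial in the length of the input.*

Throughout, the constants $C,c>0$ and those implied by $O(\cdot)$ depend only on $D,\Delta,A$. The symbol $\|\cdot\|$ denotes the maximum norm.

Introduce Schwinger parameters $t_e=e^{x_e}$, and put

$$
M=\sum_e(\lambda_e+t_e)c_ec_e^T,\qquad U=\det M,\qquad V=\min_{\mathbf p}\sum_e(\lambda_e+t_e)\mathbf q_e^2 . \tag{4}
$$

For $0\le\beta\le D/2$, let $\langle\cdot\rangle_\beta$ be the average in the probability measure proportional to $e^{-H}d^nx$, where

$$
H=\sum_e(m_e^2t_e-a_ex_e)+\beta\log U . \tag{5}
$$

We do the Gaussian integrals over the loop momenta and differentiate $\log\int e^{-H}$ with respect to $\beta$. This gives

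$$
I=I_0\langle e^{-V}\rangle_{D/2},\qquad
\log I_0=-\frac{LD}{2}\log4\pi-\sum_ea_e\log m_e^2-\int_0^{D/2}\langle\log U\rangle_\beta\,d\beta . \tag{6}
$$

It therefore suffices to calculate the averages of $F=\log U$ and $F=e^{-V}$. We obtain them from the equation

$$
dX_e=b_e(X)\,ds+dW_e,\qquad b_e=-\partial_eH=a_e-m_e^2t_e-\beta P_e,\qquad P_e=t_e\,c_e^TM^{-1}c_e . \tag{7}
$$

Since $0\le P_e\le1$, it has a global solution for every continuous real path $W$. If $W/\sqrt2$ is a standard Brownian motion, the process is reversible with respect to (5).

For vacuum diagrams, (3) is a relative error bound. In general, $\langle b_e\rangle=0$ gives $\langle t_e\rangle\le a_e/m_e^2$. Jensen's inequality then yields

$$
I\ge I_0e^{-E},\qquad E=\sum_e(\lambda_e+a_e/m_e^2)\,\mathbf k_e^2 .
$$

Relative accuracy $\varepsilon$ thus costs $\exp[O((E+\log(n/\varepsilon))^9)]$, which is quasi-polynomial whenever $E$ is polylogarithmic.

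**3.** The drift in (7) obeys two maximum principles, one real and one complex.

For real $x$, the matrix $\Pi_{ef}=\sqrt{t_et_f}\,c_e^TM^{-1}c_f$ satisfies $0\le\Pi\le1$. Hence $\sum_f\Pi_{ef}^2\le\Pi_{ee}=P_e$, and differentiation gives

$$
H''_{ef}=-\beta\Pi_{ef}^2\le0\quad(e\ne f),\qquad \sum_fH''_{ef}\ge t_e . \tag{8}
$$

In particular, $H''\ge\operatorname{diag}(t_e)$ as a quadratic form. The propagator $J$ of the linearized equation $\dot d=-H''d$ has non-negative entries, with row and column sums at most one.

Let $X$ and $X'$ be driven by the same path, the drift of $X'$ exceeding that of $X$ by a constant $h\ge0$ in every component. Their difference $d=X-X'$ satisfies $\dot d=-\bar H''d-h$, where $\bar H''$ is the Hessian averaged along the segment between them. By (8), a non-negative maximal component of $d$ decreases at rate at least $h$. Therefore

$$
\max_e d_e(s)\le\max\{0,\ \max_e d_e(0)-hs\}. \tag{9}
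$$

We also use the static version of this comparison. The Holley–Preston inequality [14] says that a probability density $\rho_1$ dominates $\rho_2$ stochastically if

$$
\rho_1(x\vee y)\rho_2(x\wedge y)\ge\rho_1(x)\rho_2(y).
$$

For measures whose Hessians have non-positive off-diagonal entries, this condition holds when the first drift is pointwise at least the second. We refer to this as *domination*.

Now let $x$ be complex with $\|\operatorname{Im}x\|\le3/2$. Then $M$ has a positive definite real part. With $v=M^{-1}c_e$, the identity $\bar v^Tc_e=\bar v^TMv$ becomes

$$
c_e\cdot v=\sum_f(\lambda_f+\bar t_f)\,|c_f\cdot v|^2,\qquad P_e=t_e\,c_e\cdot v . \tag{10}
$$

Taking the real part gives $|c_e\cdot v|\ge\cos(3/2)\,|t_e|\,|c_e\cdot v|^2$, so that $|P_e|<15$. Moreover, if $\operatorname{Im}x_e=\|\operatorname{Im}x\|>0$, every term of $P_e$ in (10) has a non-negative imaginary part. Then $\operatorname{Im}b_e<0$, and the conjugate statement holds as well. Thus *$\|\operatorname{Im}X\|$ cannot increase while the increments of $W$ are real.*

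The continuation of $V$ is the stationary value of the quadratic form in (4). At the stationary point, $\bar{\mathbf q}-\mathbf q$ is a pure loop flow, because the external momenta are real. Stationarity then gives $V=\sum_e(\lambda_e+t_e)|\mathbf q_e|^2$, so that $|e^{-V}|\le1$. Also $\partial_e\log U=P_e$, and $\log U=O(n)$ at $x=0$. Both of our observables are therefore holomorphic for $\|\operatorname{Im}x\|<3/2$, with

$$
|F(x)|\le Cn(1+\|x\|). \tag{11}
$$

**4.** The restoring force in (8) disappears at small $t_e$, so ultraviolet singularities might slow the dynamics down. To exclude this, we prove that there is a constant $\eta>0$ such that

$$
\langle t_e^{-\theta}\rangle_\beta\le C,\qquad\theta=1/8, \tag{12}
$$

for every line of every admitted diagram, even after all powers $a_f$ have been lowered by $\eta$. By domination it suffices to treat $\beta=D/2$ with the lowered powers.

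In case (ii) we have $P_e\le t_e/\lambda_e$. With $\eta=1/2$ the drift is at least $1/2-Ct_e$, so $t_e$ dominates a gamma variable of shape $1/2$. This proves (12).

In case (i), regard the $t_f$ as electrical resistances. Then $P_e=t_e/(t_e+R_e)$, where $R_e$ is the resistance between the ends of $e$ through the remaining lines. Also $U=\sum_{\mathcal T}\prod_{f\notin\mathcal T}t_f$, summed over spanning trees.

By power counting [15], integrability at small $t$ is equivalent to

$$
\omega(\gamma)=\sum_{f\in\gamma}a_f-\beta L(\gamma)>0
$$

for all nonempty sets $\gamma$ of lines, where $L(\gamma)$ is the number of loops of $\gamma$. A connected $\gamma$ has $L(\gamma)\le(1-2/\Delta)|\gamma|+1$, so (2) implies $\omega(\gamma)\ge|\gamma|/\Delta-\beta$. Since $2\omega$ is a positive integer and $\omega$ is additive over components,

$$
\omega(\gamma)\ge\max\Big\{\frac12,\ \frac{|\gamma|}{\Delta(1+D)}\Big\}. \tag{13}
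$$

For $\eta\le1/[2\Delta(1+D)]$ the moments (12) are therefore finite. It remains to bound them uniformly in the diagram.

Fix an end $u$ of $e$. Call the vertices within distance $r$ of $u$ *inner*, and those at distance $r+1$ the *rim*. The ball $\mathcal B_r$ consists of the lines touching an inner vertex, together with a fixed resistor $\sigma$ from each rim vertex to a common ground. Give its lines the squared mass $\mu$, and denote the average (5) of this network by $\langle\cdot\rangle_{\mathcal B,\sigma,\mu}$.

Condition the original measure on all lines outside the ball. At most $\Delta^{r+2}$ of these touch the rim, and we call their smallest resistance $t_*$. Ground all vertices beyond the rim, as well as the midpoints of lines with both ends on the rim. By Rayleigh's principle this lowers every $R_f$. Each rim vertex now has a conductance of at most $2\Delta/t_*$ to the ground. Domination and scaling give, for $\sigma\le t_*/(2\Delta)$,

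$$
\langle t_e^{-\theta}\mid\text{outside}\rangle\le\langle t_e^{-\theta}\rangle_{\mathcal B,\sigma,A}=\sigma^{-\theta}\langle t_e^{-\theta}\rangle_{\mathcal B,1,A\sigma}. \tag{14}
$$

We claim that, for a sufficiently large constant $r$ and the original powers, one of the balls $\mathcal B=\mathcal B_r,\mathcal B_{r-1}$ satisfies

$$
\lim_{\mu\to0}\langle t_e^{-\theta}\rangle_{\mathcal B,1,\mu}<\zeta\equiv\tfrac12(2\Delta)^{-\theta}\Delta^{-r-2}. \tag{15}
$$

This claim implies (12). There are finitely many balls, so their averages are below $\zeta$ at a common $\mu_0>0$. By continuity this survives a small lowering $\eta$ of the powers, and by domination it extends to all $\mu\le\mu_0$. Insert $\sigma=\min\{\mu_0/A,\ t_*/(2\Delta)\}$ into (14) and average. The finite number $Q=\max_e\langle t_e^{-\theta}\rangle$ then obeys

$$
Q\le\zeta(A/\mu_0)^\theta+Q/2,
$$

which is (12).

To prove (15), consider the massless integrals

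$$
\int\prod_{f\in\gamma}t_f^{a_f-1}dt_f\;U_\gamma^{-\beta} \tag{16}
$$

for the sets $\gamma\ni e$ of lines of $\mathcal B_r$. Here $U_\gamma$ belongs to the network formed by $\gamma$ and the unit ground resistors. By (13), the integrands are integrable over bounded regions.

*Suppose first that all integrals (16) diverge.* The spanning trees that contain a maximal forest of this network contribute $U_\gamma U'$ to $U$, where $U'$ depends only on the lines outside $\gamma$. The other trees become negligible when those lines have large resistances, as one sees by exchanging a line. The unnormalized conditional density of the $t_f$, $f\in\gamma$, is thus bounded by the integrand of (16). It tends to that integrand as $\mu\to0$ and the other resistances tend to infinity. By Fatou's lemma, the conditional probability of any bounded region tends to zero.

Allow the resistances to take the value $\infty$. Then no weak limit of the measures as $\mu\to0$ gives weight to the event that precisely the lines of $\gamma$ are finite. This holds for all $\gamma\ni e$, so $t_e\to\infty$ in probability. Domination makes $t_e^{-\theta}$ uniformly integrable, and the limit in (15) is zero.

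*Suppose instead that (16) converges for some $\gamma$.* Let $S$ be the set of inner vertices reached from $u$ along $\gamma$ without visiting the rim. Let $\gamma_1$ be the set of lines of $\gamma$ touching $S$. Some line of $\gamma_1$ reaches the rim, since otherwise (16) would factor off the integral of a homogeneous function and diverge. Hence $U_\gamma$ has degree at most $|\gamma_1|-|S|$ in the variables of $\gamma_1$.

Because $S$ is connected, we may write $|\gamma_1|=(\Delta-1)|S|+1-j$ with an integer $j\ge0$. Convergence when these variables become large together requires

$$
2\sum_{f\in\gamma_1}(a_f-1)+D|S|-(D-2)|\gamma_1|<0 . \tag{17}
$$

This forces $D>2$, and (2) gives $D\le4$. Since

$$
D|S|-(D-2)|\gamma_1|=[D-(D-2)(\Delta-1)]\,|S|+(D-2)(j-1),
$$

it also forces $j=0$, unit powers, and equality in (2). But $j=0$ means that $S$ spans a tree and that each of its vertices has $\Delta$ lines, all in $\gamma$. Thus $S$ contains all inner vertices. Consequently $\mathcal B_{r-1}$ is a regular tree with unit powers, and $(D,\Delta)$ is $(3,4)$ or $(4,3)$.

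We treat this tree at $\mu=0$ in position space. Each line contributes $|\mathbf z-\mathbf z'|^{2-D}$, and each rim vertex contributes $e^{-\mathbf z^2/4}$. Put $y=(D-2)\log|\mathbf z|$. Integrating from the rim inward with Newton's theorem, and using equality in (2), we find that successive branches have weights $e^{-y}\ell_i(y)$, where

$$
\ell_i(y)=\int\min\{1,e^{y-y'}\}f_i(y')\,dy',\qquad f_0=|\mathbf z|^De^{-\mathbf z^2/4},\qquad f_{i+1}=\ell_i^{\Delta-1}. \tag{18}
$$

The $\ell_i$ increase and grow at most polynomially. The density of $y$ at the root is proportional to $e^{-y}\ell_{r-1}^\Delta$, which is integrable. For $i\ge1$, monotonicity of $f_i$ gives

$$
\ell_i'(y)=\int_y^\infty e^{y-y'}f_i(y')\,dy'\ge f_i(y),\qquad \ell_i(y)=\ell_i'(y)+\int_{-\infty}^yf_i .
$$

Let $g_i=\sup_{y\le r^2}\ell_i/\ell_i'$. Since $\ell_0$ is comparable to $\min\{1,e^y\}$, we have $g_1\le Cr^2$. The last two relations also yield $g_{i+1}\le1+g_i/(\Delta-1)$. Hence $g_{r-1}\le9/4$ for large $r$. The density at the root then has logarithmic derivative at least $4\Delta/9-1\ge1/3$ for all $y\le r^2$. As $2\theta/(D-2)$ is $1/4$ or $1/8$, it follows that

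$$
\langle|\mathbf z_u|^{-2\theta}\rangle\le Ce^{-r^2/8}.
$$

Given the resistances, $\mathbf z_u$ is Gaussian with variance $2R_u$ per component, where $R_u$ is the resistance from $u$ to the ground. On the tree, $R_e\ge R_u$. Given the other lines, $t_e$ has a density proportional to $(t_e+R_e)^{-\beta}$ with $\beta>1$. Therefore

$$
\langle t_e^{-\theta}\rangle=C\langle R_e^{-\theta}\rangle\le C\langle R_u^{-\theta}\rangle\le Ce^{-r^2/8}.
$$

By monotone convergence, this massless average is the limit in (15). It is below $\zeta$ for large $r$, which completes the proof of (12).

**5.** We now show that (7) relaxes in polylogarithmic time, uniformly in $\beta$. Set

$$
\delta=\varepsilon/n,\qquad\Lambda=\log(1/\delta),\qquad\nu=2\lceil15\Lambda\rceil,\qquad\tau=1/(128\nu).
$$

We may assume that $\delta$ is below a suitable constant.

Each $t_e$ is dominated by a gamma variable of shape $A$. Together with (12), this gives a number $B=O(\Lambda)$ such that $\|x\|\le B$ and $\|t\|\le B$, except with probability $\delta^{10}$. In addition, $t_e\ge c$ with probability at least $3/4$ for each $e$. Both statements also hold for the lowered powers.

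Divide time into intervals of length $\tau$. Suppose that within each interval $W$ moves by at most $1/2$ from its initial value, and call this displacement $w$. Suppose also that $\|\operatorname{Im}X\|\le5/4$. Then $z=X-w$ satisfies

$$
\operatorname{Re}\dot z_e\le C-c\,e^{\operatorname{Re}z_e}.
$$

The right side is below $-1/\tau$ once $e^{\operatorname{Re}z_e}>C/\tau$, with a larger $C$. A descent by one per interval outweighs the displacement. For a start with $\|t\|\le B$ we thus obtain

$$
\|t(s)\|\le K=O(\Lambda),\qquad\|X(s)\|\le\|X(0)\|+CK(s+1). \tag{19}
$$

A component of the Brownian noise moves by more than $1/8$ in one interval with probability at most $4e^{-\nu/2}$. Over the times considered below, this happens anywhere only with probability $O(\delta^{10})$.

Start the process at any point with $\|x\|\le B$. Compare it, by (9), with the stationary process for the lowered powers. After the time $T_1=2B/\eta$ it lies above that process, except with probability $\delta^{10}$. Hence $t_e(T_1)\ge c$ with probability at least $1/2$.

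Let $X$ now be stationary, and let $|f|\le1$. Reversibility gives

$$
\mathbb E[f(X(0))-f(X(T_1))]^2\le2T_1\langle|\nabla f|^2\rangle .
$$

It follows that

$$
\tfrac12(\langle f^2\rangle-\delta^{10})\le\mathbb E\big[f(X(0))^2\,\mathbf 1\{t_e(T_1)\ge c\}\big]\le\tfrac2c\langle t_ef^2\rangle+4T_1\langle|\nabla f|^2\rangle . \tag{20}
$$

We apply this to $f_e=\partial_e\varphi_s$, where $\varphi_s(x)=\mathbb E_x\sum_iX_i(s)$. These derivatives are expected column sums of the propagator $J$, so $0\le f_e\le1$. For the generator $\mathcal L=\nabla^2+b\cdot\nabla$, Bochner's identity reads

$$
\langle(\mathcal L\varphi)^2\rangle=\langle|\nabla\nabla\varphi|^2\rangle+\langle\nabla\varphi\cdot H''\nabla\varphi\rangle .
$$

It holds for smooth compactly supported functions. These form a core for $\mathcal L$ [16], so the lower bound extends to $\varphi_s$. Using (8) and (20), we find for $G(s)=\sum_e\langle f_e^2\rangle$ that

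$$
-\tfrac12\dot G=\langle(\mathcal L\varphi_s)^2\rangle\ge\sum_e\langle|\nabla f_e|^2+t_ef_e^2\rangle\ge\frac c\Lambda\,(G-n\delta^{10}).
$$

Since $G(0)=n$, there is a multiple $T_2=O(\Lambda^2)$ of $\tau$ with $G(T_2)\le2n\delta^{10}$. The expected sum of all entries of $J$ is then at most $\sqrt{nG(T_2)}\le2\delta^4$. Over any given window of length $T_2$ along the stationary trajectory, we therefore have

$$
\|J\|_{\infty\to\infty}\le1/4\quad\text{except with probability }8\delta^4 . \tag{21}
$$

We shall use $O(\Lambda^4)$ windows. Except with probability $O(\delta^3)$, Eqs. (19) and (21) hold in all of them and $\|X(0)\|\le B$. Assume this from now on.

To pass from infinitesimal to finite perturbations, let $Z$ have the same noise as $X$ and the drift $b+h$. The drift is holomorphic and $O(K)$ within distance one of $X$. Cauchy's estimate gives, for $d=Z-X$ with $\|d\|\le1/2$,

$$
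\dot d=-H''(X)d+h+r(d),\qquad\|r(d)\|\le C_0K\|d\|^2,
$$

with a constant $C_0\ge1$. Put $\rho=1/(32C_0KT_2)$. Suppose that $\|d\|\le\rho'\le\rho$ at the start of a window, and that $T_2|h|\le\rho'/8$. As long as $\|d\|\le2\rho'$, the two inhomogeneous terms together contribute at most $\rho'/4$, because the propagators have norm at most one. So $\|d\|$ never reaches $2\rho'$, and (21) gives

$$
\|d\|\le\rho'/4+\rho'/4=\rho'/2\quad\text{at the end of the window}. \tag{22}
$$

Take $h=\rho/(8T_2)$, so that $1/h=O(\Lambda^5)$. Let $Z^\pm$ start at $X(0)$ with drifts $b\pm h$. By (22), both are within $\rho$ of $X$ at the end of every window.

Let $Y$ solve (7) with $Y(0)=0$ and the same noise. By (9), it is trapped between $Z^-$ and $Z^+$ after the time $B/h=O(\Lambda^6)$. From then on, (22) with $h=0$ halves its distance from $X$ in each window. After $O(\Lambda)$ further windows we reach a time $T=O(\Lambda^6)$ with

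$$
\|Y(T)-X(T)\|\le\delta^3\quad\text{except with probability }O(\delta^3). \tag{23}
$$

**6.** It remains to eliminate the randomness. We first replace the noise in each interval by a piecewise linear walk $w$ with $N=\lceil\delta^{-8}\rceil$ independent steps $\pm\sqrt{2\tau/N}$ per component. We write $\|w\|$ for its largest displacement, and we replace the whole piece by zero if $\|w\|>1/4$. Equations (11) and (19) then give the sure bound

$$
|F(Y(T))|\le F_*=O(n\Lambda^7).
$$

The Komlós–Major–Tusnády theorem [17] couples the first $m$ steps of a simple random walk to Brownian motion within distance $C\log m+v$, except with probability $Ce^{-cv}$. After rescaling, our walk therefore stays within $O(\Lambda\delta^4)$ of the Brownian noise up to time $T$, except with probability $O(\delta^3)$. On this event no piece is replaced by zero.

For two solutions whose noises differ by $\xi$, the difference $d$ of the quantities $Y-W$ obeys $\dot d=-\bar H''(d+\xi)$. Here $\bar H''$ has norm $O(K)$ and its propagator has norm at most one. The solutions thus differ by at most $O(KT)\sup\|\xi\|=O(\delta^3)$. By Cauchy's estimate, $F$ has Lipschitz constant $O(F_*)$ in the relevant region. On the exceptional events we use the sure bound together with $\langle F^2\rangle=O(n^2\Lambda^2)$. With (23), this gives

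$$
\mathbb E F(Y(T))=\langle F\rangle+O(\varepsilon). \tag{24}
$$

Next, fix the noise in all intervals but one. Regard $\Phi(w)=F(Y(T))$ as a function of the $nN$ increments of the remaining piece, without truncating that piece. We claim that $\Phi$ is holomorphic and bounded by $F_*$, with an enlarged constant, on the complex ball $\|w\|<1/2$.

During the chosen interval put $z=Y-w$, which is initially real. Suppose that $\|\operatorname{Im}Y\|\le3/2$. If $\operatorname{Im}z_e\ge1/2$, then $\operatorname{Im}Y_e\ge0$, and hence $\operatorname{Im}\dot z_e\le15\beta$. The same argument applies with the opposite sign. Therefore

$$
\|\operatorname{Im}z\|\le1/2+15\beta\tau\le3/4,\qquad\|\operatorname{Im}Y\|<5/4 .
$$

After this interval the increments are real, and the complex maximum principle preserves the bound up to time $T$. The real parts are controlled by (19). The claim now follows from (11) and the holomorphic dependence of solutions on parameters.

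By Cauchy's estimate, the homogeneous part of degree $i$ of $\Phi$ is at most $F_*(2\|w\|)^i$. Let $\Phi_\nu$ be the sum of the parts of degree less than $\nu$, and let $\tilde w$ be the truncated piece. Summing the geometric series separately for $\|w\|\le1/4$ and $\|w\|>1/4$, we obtain for all real $w$

$$
|\Phi(\tilde w)-\Phi_\nu(w)|\le3F_*(4\|w\|)^\nu . \tag{25}
$$

Suppose now that the $nN$ signs are only $\nu$-wise independent, meaning that any $\nu$ of them are independent and uniform. The mean of $\Phi_\nu$ is unchanged. So is the $\nu$-th moment of each partial sum, which is at most $(2\tau\nu)^{\nu/2}$. Hence, for both distributions,

$$
\mathbb E(4\|w\|)^\nu\le nN(32\tau\nu)^{\nu/2}=nN\,2^{-\nu}.
$$

By (25), the replacement changes $\mathbb E\Phi(\tilde w)$ by at most $6F_*nN2^{-\nu}$. We carry it out in all $T/\tau=O(\Lambda^7)$ intervals, one after another, keeping different intervals independent. Since $2^{-\nu}\le\delta^{20}$, Eq. (24) remains valid.

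There is an explicit list of at most $(2nN)^\nu$ sign patterns that is $\nu$-wise independent [18]. Take the smallest field of characteristic two with at least $nN$ elements. Evaluate each polynomial of degree less than $\nu$ at $nN$ distinct points, and keep one bit of each value. The total number of noise paths is then at most

$$
(2nN)^{\nu T/\tau}=\exp[O(\Lambda^9)] .
$$

The algorithm solves (7) from $Y(0)=0$ for each of these paths and takes the arithmetic mean of $F(Y(T))$. Near the trajectories the drift has Lipschitz constant $O(K)$. By Gronwall's inequality, Euler's method with step size and rounding error $\exp[-C\Lambda^7]$ has a total error below $\delta^3$. Each step requires only rational linear algebra and elementary functions to a polynomial number of digits.

Finally, $\langle\log U\rangle_\beta$ decreases with $\beta$, since its derivative is minus a variance. It is $O(n)$, because $|\log U|\le Cn+\sum_e|x_e|$ and the $\langle|x_e|\rangle$ are bounded. A Riemann sum with $O(n/\varepsilon)$ nodes therefore gives the integral in (6) with error $O(\varepsilon)$. One more average gives $\langle e^{-V}\rangle_{D/2}$ with the same error. Rescaling $\varepsilon$ by a constant proves the theorem. ∎

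**7.** The one-loop integral with unit mass provides a simple check of (6). Here $U=t$ and $P=1$, so the drift is $a-\beta-t$. The stationary distribution of $t$ is a gamma distribution, with $\langle\log U\rangle_\beta=\Gamma'(a-\beta)/\Gamma(a-\beta)$. Equation (6) returns the familiar value

$$
I_0=\frac{\Gamma(a-D/2)}{(4\pi)^{D/2}\,\Gamma(a)} .
$$

**8.** For the watermelon diagram of Ref. [1], with unit masses and powers, we have

$$
U=t_1t_2t_3t_4\sum_ft_f^{-1},\qquad b_e=1-t_e-\beta\Big(1-\frac{t_e^{-1}}{\sum_ft_f^{-1}}\Big).
$$

The drift of each line visibly increases with the other resistances, as stated in (8). Case (i) applies in $D=1$ and $D=2$. In $D=3$ this diagram diverges at $\kappa=1$, and case (ii) gives its value at any fixed $0<\kappa<1$.

Consider more generally a connected $\phi^4$ subdiagram with unit powers, $v$ vertices and $l$ legs. It has $\omega=v-1$ in $D=2$, and $\omega=(v-3)/2+l/4$ in $D=3$. In two dimensions the theorem therefore covers every diagram in which no line joins a vertex to itself. In three dimensions it covers every such diagram that has more than three vertices and no triple line. There is no restriction on the topology beyond this.

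**9.** The theorem lowers the guaranteed cost of these integrals from exponential to quasi-polynomial. It is a complexity bound: the exponent 9 and the constants are far too large for practical use, and we have not implemented the algorithm. Massless integrals, $\phi^4$ theory in four dimensions without a cutoff, and diagrams with subtracted subdivergences are not covered. The subtraction of the sunset insertion is the natural next step, since it would bring the remaining diagrams needed for three-dimensional critical exponents under the same bound.
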